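\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\ux}{{\underline x}}
\newcommand{\ox}{{\overline x}}
\newcommand{\uU}{{\underline U}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A universal spacing law for patterns in parabolic equations containing hysteresis with diffusive thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reaction-diffusion system with non-ideal relays that Gurevich and Rachinskii proposed for two-phenotype bacteria with diffusing thresholds. For slow diffusion, a small supply of nutrients, and a concentrated initial population, we find the asymptotics of the entire pattern. The positions of the fronts and the moments of their formation are asymptotically geometric, with ratios $\lambda$ and $\lambda^2$. The constant $\lambda\approx1.438$ is independent of all parameters of the problem. The proof rests on a monotonicity principle for alternating sums of heat kernels.
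\end{abstract}

\section{Introduction}

Genetically identical bacteria can have different phenotypes, and the phenotype of a cell may depend on the history of its environment. The classical example is the \emph{lac} operon of \emph{E.~coli} \cite{NW}, which turns on at one concentration of the inducer and off at a lower one. Such memory is described by a non-ideal relay. Gurevich and Rachinskii \cite{GR1} considered a population of relays that compete for two nutrients, while their thresholds diffuse with a coefficient $D$. In models of Hoppensteadt--J\"ager type \cite{HJ}, identical relays form patterns in physical space. Here the pattern lives in the space of thresholds: intervals occupied by the two phenotypes alternate and are separated by \emph{fronts}.

The model is well posed \cite{GR1}. It was proved in \cite{GR2} that any prescribed number of permanent fronts appears if $D$ is small and the population is initially concentrated near the largest threshold $\ox$. That paper gives asymptotic formulas for the first six fronts and leaves the further fronts as an open problem. In \cite{GR3}, such formulas are derived from a recursive algorithm. They hold on a fixed time interval, as long as the algorithm does not terminate, and so concern a bounded number of fronts. The whole pattern takes a time of order at least $1/D$ to form.

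We solve this problem. Away from the two ends of the pattern, the position $x_n$ of the $n$th front and the moment $t_n$ of its formation satisfy
\[
\ox-x_n\sim\Lambda\sqrt D\,\lambda^n,\qquad t_n\sim\frac{\Lambda^2}{4y_*^2}\,\lambda^{2n},
\]
with exponentially small relative errors. Only the prefactor $\Lambda$ depends on the data. The constants $\lambda\approx1.438$ and $y_*\approx1.695$ solve an explicit pair of equations with no parameters. We also determine the total number of fronts up to a bounded error.

The first few fronts are governed by the time that the environment needs to swing between its extreme states. For later fronts this time is negligible, and each is fixed by a tangency condition involving all its predecessors. (This condition appears as one of the cases in the algorithm of \cite{GR3}.) The resulting recursion has unbounded memory and coefficients of alternating signs. Our main observation is that it nevertheless preserves order in suitable coordinates. We deduce this from the classical rule of signs for exponential sums \cite{KS}. Monotonicity gives convergence to a geometric progression and, together with an integral identity, the stability of that progression. The outcome resembles the spacing law for Liesegang bands \cite{KR}, except that the ratio is universal. In this respect it is closer to Feigenbaum's scaling \cite{F}.

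Section~\ref{sModel} recalls the model, and Section~\ref{sMain} states the results. Section~\ref{sChains} treats the recursion for fundamental solutions of the heat equation. The two main theorems are proved in Sections~\ref{sProof1} and~\ref{sProof2}.

\section{Model description}\label{sModel}

\subsection{Model assumptions}
We follow \cite{GR1,GR2}. Each of two phenotypes $\pm1$ feeds on its own nutrient. The total amount of nutrients is $v(t)$, and $1/2+w(t)$ is the share of the nutrient of phenotype $1$. A bacterium with threshold $x\in[\ux,\ox]\subset(0,1/2)$ adopts phenotype $1$ when $w\ge x$, adopts phenotype $-1$ when $w\le-x$, and otherwise keeps its phenotype. Bacteria with threshold $x$ have density $u(x,t)$ and a common phenotype $r(x,t)$. Thresholds diffuse, and nutrients are not replenished.

\subsection{Rigorous model setting}
The state of the relay $x$ is $r(x,t)=\operatorname{sign}w(s)$, where $s$ is the last moment in $[0,t]$ with $|w(s)|\ge x$. If there is no such moment, then $r(x,t)=r_0(x)$. With $\uU=\int_\ux^\ox u\,dx$ and $P=\int_\ux^\ox ur\,dx$, the system reads
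\begin{equation}\label{sys}
\left\{\begin{aligned}
&u_t=Du_{xx}+(\tfrac12+wr)uv,\qquad u_x|_{x=\ux}=u_x|_{x=\ox}=0,\\
&\dot v=-(\tfrac12\uU+wP)v,\\
&\dot w=-(\tfrac14-w^2)P.
\end{aligned}\right.
\end{equation}
We study the formation of a pattern from a uniform state, so the initial data satisfy
\begin{equation}\label{ic}
0\le u_0\in W_2^1(\ux,\ox),\quad \int_\ux^\ox u_0\,dx=1,\quad v_0\ge0,\quad 0\le w_0\le\ox,\quad r_0\equiv1.
\end{equation}
A configuration $r(\cdot,t)$ is \emph{simple} if $(\ux,\ox]$ splits into finitely many intervals $(a,b]$ on which it is constant.

\subsection{Well-posedness}
The next result is from \cite{GR1}; see also \cite[Theorem 2.1]{GR2}.

\begin{theorem}\label{tWP}
Problem \eqref{sys}, \eqref{ic} has a unique global solution with $u\in W_2^{2,1}$ on bounded time intervals, $v,w\in C^1$, and $r$ continuous in $t$ with values in $L_2$. The configuration is simple at all times. Moreover, $u\ge0$, $1\le\uU\le1+v_0$, $|w|\le\ox$, and $0\le v\le v_0e^{-\mu t}$ with $\mu=1/2-\ox$. As $t\to\infty$, $u$ tends uniformly to $\bar u=(1+v_0)/(\ox-\ux)$.
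\end{theorem}

Setting $W=\ln\frac{1/2+w}{1/2-w}$ and $L=\ln\frac{1/2+\ox}{1/2-\ox}$, we obtain
\begin{equation}\label{W}
\dot W=-P,\qquad |W|\le L.
\end{equation}

\section{Main results}\label{sMain}

For $\rho>1$, let
\[
\Phi_\rho(y)=\frac12-\sum_{j=0}^\infty(-1)^j\erf(\rho^{-j}y),\qquad y\ge0 .
\]

\begin{lemma}\label{lConst}
Each $\Phi_\rho$ has a first point of local minimum $y(\rho)>0$. There is a largest $\rho>1$ for which $\Phi_\rho(y(\rho))=0$.
\end{lemma}

We denote this $\rho$ by $\lambda$ and set $y_*=y(\lambda)$. Numerically, $\lambda\approx1.438$ and $y_*\approx1.695$; these values are not used in the proofs.

By Lemma~\ref{lPattern} below, the limit pattern $r_*(x)=\lim_{t\to\infty}r(x,t)$ exists. Let $x_1>x_2>\dots$ be its fronts, that is, its points of sign change. For every front except the last one, let $t_n$ be the last moment at which $|w|\ge x_n$. This is the moment when the $n$th front takes its final position. Put
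\[
\nu=D+v_0+D^{-1/2}\int_\ux^\ox(\ox-x)u_0(x)\,dx,\qquad N_D=\frac{\ln(1/D)}{2\ln\lambda}.
\]

\begin{theorem}\label{t1}
There are $\nu_*>0$, $C>0$, and $\theta\in(0,1)$, depending only on $\ux$ and $\ox$, with the following property. If $\nu\le\nu_*$, then $x_n$ and $t_n$ are defined for $1\le n\le N_D-C$, and there is $\Lambda\in[C^{-1},C]$ such that, for all these $n$,
\[
\left|\ln\frac{\ox-x_n}{\Lambda\sqrt D\,\lambda^n}\right|+\left|\frac{\ox-x_n}{2\sqrt{Dt_n}}-y_*\right|\le C\left(\theta^n+\theta^{N_D-n}\right).
\]
\end{theorem}

In particular, as $n\to\infty$ and $N_D-n\to\infty$, the ratio of the widths of adjacent stripes tends to $\lambda$, and $t_{n+1}/t_n\to\lambda^2$. The second theorem shows that the law misses only boundedly many fronts.

\begin{theorem}\label{t2}
If $\nu_*$ is small enough and $\nu\le\nu_*$, then $r_*$ has a finite number $N$ of fronts, and $|N-N_D|\le C$, where $C$ depends only on $\ux$ and $\ox$.
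\end{theorem}

The papers \cite{GR2,GR3} assume that $u_0\le\ep$ on $(\ux,\ox-\ep)$. Under that assumption, the last term in $\nu$ is at most $2\ep/\sqrt D$. Note that $v_0$ need not tend to zero with $D$.

\section{Alternating sums of fundamental solutions}\label{sChains}

\subsection{Chains}
Let
\[
\psi(\xi,t)=\frac{e^{-\xi^2/4t}}{\sqrt{\pi t}},\qquad
E(q,t)=\int_q^\infty\psi\,d\xi=\erfc\frac q{2\sqrt t},\qquad
\kappa(y)=\frac2{\sqrt\pi}\,ye^{-y^2}\le\frac12 .
\]
Given $0<q_1<q_2<\dots$, we set $\ell_n=\ln(q_n/q_{n-1})$ and
\[
H_0=\tfrac12,\qquad H_n(t)=E(q_n,t)-H_{n-1}(t).
\]
Then $H_n(t)=h_n(q_n/2\sqrt t)$, where
\[
h_n(y)=\frac12-\sum_{j=0}^{n-1}(-1)^j\erf\left(y\,\frac{q_{n-j}}{q_n}\right).
\]
This sum alternates and has decreasing terms. Hence $|H_n|\le1/2$, $H_n(\infty)=1/2$, and the terms with $j\ge J$ contribute at most $2yq_{n-J}/q_n$. In particular,
\begin{equation}\label{conv}
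h_n\to\Phi_\rho\ \text{ locally uniformly if } n\to\infty \text{ and } \ell_{n-j}\to\ln\rho>0\ \text{ for each } j.
\end{equation}
The function $\Phi_\rho$ is analytic and satisfies
\begin{equation}\label{fe}
\Phi_\rho(y)+\Phi_\rho(y/\rho)=\erfc y.
\end{equation}
With $\kappa_k(t)=\kappa(q_k/2\sqrt t)$, we have
\begin{equation}\label{der}
f_n:=2tH_n'=\sum_{k=1}^n(-1)^{n-k}\kappa_k,\qquad q_k\frac{\partial H_n}{\partial q_k}=-(-1)^{n-k}\kappa_k.
\end{equation}
Since $\kappa$ is unimodal, $|f_n|\le1$.

Up to positive factors, the $\kappa_k$ are distinct exponentials of $1/t$. So a nontrivial linear combination of $n$ of them has at most $n-1$ zeros, counted with multiplicity, and cannot alternate in sign, even weakly, at $n+1$ points \cite[Chapter I]{KS}. Also, $\kappa_k/\kappa_{k-1}$ strictly increases in $t$.

\begin{lemma}\label{lSign}
Let $0<\tau_2<\dots<\tau_N$, $e_1,\dots,e_N\ge0$, and $g_n=\sum_{k\le n}(-1)^{n-k}e_k\kappa_k$. Suppose $g_n(\tau_n)\le0$ for $2\le n\le N$. Then, for these $n$,
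\[
e_n\kappa_n\le e_{n-1}\kappa_{n-1}\ \text{ on }(0,\tau_n],\qquad g_{n-1}\ge0\ \text{ on }[\tau_n,\infty).
\]
\end{lemma}
\begin{proof}
It suffices to check the first inequality at $\tau_n$. The case $n=2$ is clear. Assume both claims up to $n$. At $\tau_{n+1}$, we have
\[
0\le e_{n+1}\kappa_{n+1}\le g_n=e_n\kappa_n-g_{n-1}\le e_n\kappa_n,
\]
which gives the first claim for $n+1$. For $2\le m\le n$,
\begin{equation}\label{alt}
(-1)^{n-m}g_n(\tau_m)=g_m(\tau_m)-\big(e_{m+1}\kappa_{m+1}-e_{m+2}\kappa_{m+2}+\dots\pm e_n\kappa_n\big)(\tau_m)\le0,
\end{equation}
because the terms in the bracket decrease. Thus $g_n$ weakly alternates at the $n$ points $\tau_2,\dots,\tau_{n+1}$, and $g_n(\tau_{n+1})\ge0$. A negative value beyond $\tau_{n+1}$ would give $n+1$ points of alternation, which is impossible.
\end{proof}

\begin{definition}
Put $\tau_1=0$ and $d_1=1/2$. A sequence $q_1<\dots<q_N$ is a \emph{chain} if, successively for $n=2,\dots,N$, the \emph{depth}
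\[
d_n=-\min_{t\ge\tau_{n-1}}H_n(t)
\]
is nonnegative. We denote the point of minimum by $\tau_n$ and set $y_n=q_n/2\sqrt{\tau_n}$.
\end{definition}

\begin{lemma}\label{lChain}
Let $q_1<\dots<q_n$ be a chain.
\begin{enumerate}
\item If $n\ge2$, then $H_n(\tau_{n-1})>0$. On $[\tau_{n-1},\infty)$, the function $H_n$ first increases (this part is absent for $n=2$), then decreases to $-d_n$, and then increases to $1/2$. Moreover, $f_n'(\tau_n)>0$.
\item $H_{n-1}\ge E(q_n,\tau_n)+d_n>0$ on $[\tau_n,\infty)$.
\item For each $d\in[0,1/2)$, exactly one $q_{n+1}>q_n$ continues the chain with $d_{n+1}=d$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $H_n(\tau_{n-1})=E(q_n,\tau_{n-1})+d_{n-1}>0$. Hence $\tau_n>\tau_{n-1}$ and $f_n(\tau_n)=0$. For $n=2$, this is the only zero of $f_n$, and it is simple. For $n\ge3$, apply Lemma~\ref{lSign} with $e_k=1$. Inequality \eqref{alt} is then strict for $m<n$. So $f_n$ has at least $n-3$ zeros in $(\tau_2,\tau_{n-1})$, and $f_n(\tau_{n-1})>0$. After $\tau_{n-1}$, the function $H_n$ passes from a positive value through $-d_n\le0$ to $1/2$, which gives two more sign changes of $f_n$. These are all the zeros of $f_n$, and they are simple. This proves item~1.

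Item 2 holds because $H_{n-1}$ is nondecreasing on $[\tau_n,\infty)$. For item 3, consider $\inf_{t\ge\tau_n}(E(q,t)-H_n(t))$ as a function of $q$. It is continuous, positive at $q=q_n$ by item 2, strictly decreasing where it is nonpositive, and tends to $-1/2$ as $q\to\infty$.
\end{proof}

Thus, up to scaling, chains of length $N$ are parametrized by $(d_2,\dots,d_N)\in[0,1/2)^{N-1}$. The parametrization is smooth by the implicit function theorem. Since $f_n(\tau_n)=0$, formula \eqref{der} gives
\begin{equation}\label{jac}
\frac{\partial d_n}{\partial\ln q_k}=(-1)^{n-k}\kappa_k(\tau_n),\qquad
\frac{\partial d_n}{\partial\ell_{n-j}}=\sum_{i=0}^j(-1)^i\kappa_{n-i}(\tau_n).
\end{equation}

\subsection{Monotonicity principle}

\begin{lemma}\label{lMono}
For all chains, $\partial\ell_n/\partial d_k\ge0$ for all $n,k\ge2$.
\end{lemma}
\begin{proof}
Consider a variation in which all the depths have nonnegative derivatives, and let $s_k$ be the derivative of $\ln q_k$. We show by induction that $s_1\le s_2\le\dots$. Suppose $s_1\le\dots\le s_n$, but $s_{n+1}<s_n$. The numbers $e_k=s_n-s_k$, $k\le n+1$, are nonnegative. By \eqref{jac} and $f_m(\tau_m)=0$, the value $g_m(\tau_m)$ is minus the derivative of $d_m$, so it is nonpositive. Lemma~\ref{lSign} gives $e_{n+1}\kappa_{n+1}\le e_n\kappa_n=0$ at $\tau_{n+1}$, which contradicts $e_{n+1}>0$.
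\end{proof}

Let $\ell_n(\delta)$ denote the value of $\ell_n$ when $d_2=\dots=d_n=\delta$.

\begin{lemma}\label{lSand}
If a chain has $d_k\le\delta<1/2$ for $m<k\le n$, where $1\le m<n$, then
\[
\ell_n(0)\le\ell_n\le\ell_{n-m+1}(\delta).
\]
In particular, $\ell_n(\delta)$ is nonincreasing in $n$.
\end{lemma}
\begin{proof}
The lower bound and the case $m=1$ follow from Lemma~\ref{lMono}. For $m\ge2$, raise $d_{m+1},\dots,d_n$ to $\delta$ and let $d_m\uparrow1/2$. This can only increase $\ell_n$. Normalize $q_m=1$. By Lemma~\ref{lChain}(2), $\tau_m\to0$ and $H_{m-1}\to1/2$ uniformly on $[\tau_m,\infty)$. In the limit, $H_{m-1}$ thus plays the role of $H_0$. The root in Lemma~\ref{lChain}(3) and the unique point of minimum are stable under uniformly small perturbations. By induction, $(q_m,\dots,q_n)$ therefore converges to the chain of constant depth $\delta$.
\end{proof}

Consequently, the limit $\ell(\delta)=\lim_n\ell_n(\delta)$ exists. As an infimum of continuous nondecreasing functions, it is nondecreasing and right-continuous.

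\subsection{Geometric limits}
Put $\varphi_\rho(y)=-y\Phi_\rho'(y)=\sum_{j\ge0}(-1)^j\kappa(\rho^{-j}y)$. This function is positive for small $y>0$.

\begin{lemma}\label{lFourier}
Let $\rho=e^\ell>1$. If $\varphi_\rho\ge0$ on $(0,y]$, then $y\le\rho$ or $\ell e^{-y^2/2\rho^2}\ge e^{-\pi^2/4\ell}$. In particular, $y(\rho)$ exists.
\end{lemma}
\begin{proof}
Since $\varphi_\rho(\eta)+\varphi_\rho(\eta/\rho)=\kappa(\eta)$, we have $0\le\varphi_\rho\le\kappa$ on $(0,y]$. Let $y>\rho$ and
\[
Q(\eta)=\sum_{j\in\mathbb Z}(-1)^j\kappa(\rho^{-j}\eta)=\varphi_\rho(\eta)-\big(\kappa(\rho\eta)-\kappa(\rho^2\eta)+\dots\big).
\]
For $\eta\in[y/\rho,y]$, the bracket lies in $[0,\kappa(\eta)]$. Hence $|Q(\eta)|\le\kappa(\eta)\le e^{-y^2/2\rho^2}$. On the other hand, $\rho^{i\pi/\ell}=-1$, so
\[
\int_{y/\rho}^yQ(\eta)\eta^{i\pi/\ell}\frac{d\eta}\eta=\int_0^\infty\kappa(\eta)\eta^{i\pi/\ell}\frac{d\eta}\eta=\frac1{\sqrt\pi}\,\Gamma\left(\frac12+\frac{i\pi}{2\ell}\right).
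\]
The right-hand side has modulus $\cosh(\pi^2/2\ell)^{-1/2}\ge e^{-\pi^2/4\ell}$.
\end{proof}

For $y=y(\rho)$, we set
\[
a_j=\kappa(\rho^{-j}y),\qquad b_j=\sum_{i=0}^j(-1)^ia_i,\qquad B(z)=\sum_{j\ge0}b_jz^j,\qquad \frac1{B(z)}=\sum_{j\ge0}\beta_jz^j.
\]
Since $\sum_i(-1)^ia_i=\varphi_\rho(y)=0$, we have $b_j=O(\rho^{-j})$.

\begin{lemma}\label{lLimit}
Consider a sequence of chains of lengths $n\to\infty$ such that $\ell_{n-j}\to\ln\rho>0$ and $d_{n-j}\to\delta$ for each $j$. Then $y_n\to y=y(\rho)$,
\begin{equation}\label{shape}
\Phi_\rho(y)=-\delta,\qquad \Phi_\rho>-\delta\ \text{ on }[0,\rho y]\setminus\{y\},
\end{equation}
and $\partial\ell_n/\partial d_{n-j}\to\beta_j$ for each $j$. In particular, $\beta_j\ge0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lChain}, $h_n$ decreases on $[0,y_n]$ to $-d_n$. It then increases and decreases again up to the point $y_n'=e^{\ell_n}y_{n-1}$, where $h_n(y_n')\ge\erfc y_n'$. As $\Phi_\rho$ is not monotone, \eqref{conv} shows that $y_n$, and likewise $y_{n-1}$, is bounded. Along a subsequence, this shape passes to $\Phi_\rho$, and the monotonicity is strict by analyticity. Hence every limit point of $y_n$ is the first local minimum $y$. The same holds for each $y_{n-j}$. So $y_n'\to\rho y$, and \eqref{shape} follows.

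The matrix $(\partial d_k/\partial\ell_i)$ is triangular. By \eqref{jac}, its last diagonal block of any fixed size converges to the Toeplitz matrix with entries $b_j$. The inverse block therefore converges to the Toeplitz matrix with entries $\beta_j$. These are nonnegative by Lemma~\ref{lMono}.
\end{proof}

\begin{lemma}\label{lPos}
We have $\ell(0)>0$, and $\ell(\delta)\to\infty$ as $\delta\to1/2$.
\end{lemma}
\begin{proof}
Lemma~\ref{lChain}(2) gives $d_n+d_{n-1}\le E(q_{n-1},\tau_n)-E(q_n,\tau_n)$. The right-hand side is the integral of the probability density $\kappa(\eta)/\eta$ over an interval of logarithmic length $\ell_n$. This proves the second claim and shows that $\ell(\delta)>0$ for $\delta>0$.

Let $\delta>0$, $\ell=\ell(\delta)\le1$, $\rho=e^\ell$, and $\chi=1-\rho^{-2}\le2\ell$. By Lemma~\ref{lLimit},
\[
0\le a_0^3\beta_2=b_1^2-b_0b_2=a_1^2-a_0a_1-a_0a_2 .
\]
Dividing by $a_1^2$, we get $\rho e^{-y^2\chi}+e^{-y^2\chi^2}\le1$. Lemma~\ref{lFourier} gives $y^2\chi\le A:=\pi^2e^2$. Hence $e^{-A}+e^{-A\chi}\le1$, which bounds $\chi$ from below independently of $\delta$. Right-continuity yields $\ell(0)>0$.
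\end{proof}

\subsection{Stability}
In this subsection, $\delta\in[0,1/2)$ is fixed, $\ell=\ell(\delta)$, $\rho=e^\ell$, and $y=y(\rho)$. Constants may depend on $\delta$.

\begin{lemma}\label{lB}
The function $B$ has no zeros in the disc $|z|\le1$.
\end{lemma}
\begin{proof}
\emph{Step 1: $B(1)>0$.} We have $B(1)=-\sum_j(-1)^jja_j=-\partial_\ell\Phi_\rho(y)$, where $y$ is held fixed. Multiply Frullani's formula
\[
2j\ell=\int_0^\infty\big(e^{-\rho^{-2j}s}-e^{-s}\big)\frac{ds}s
\]
by $(-1)^ja_j$ and sum over $j$; the sum converges absolutely. Use $\sum(-1)^ja_j=0$, substitute $s=\eta^2-y^2$, and integrate by parts. This gives
\[
\ell B(1)=y\int_y^\infty\frac{\eta\,\Phi_\rho'(\eta)}{\eta^2-y^2}\,d\eta
=y\int_y^\infty\big(\Phi_\rho(\eta)+\delta\big)\,k(\eta)\frac{d\eta}\eta,\qquad k(\eta)=\frac{\eta(\eta^2+y^2)}{(\eta^2-y^2)^2}.
\]
The boundary terms vanish because $\Phi_\rho+\delta$ is bounded and has at least a double zero at $y$. The weight $k$ strictly decreases to zero. We rewrite the last integral as
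\[
\int_y^{\rho y}\sum_{j\ge0}\big(\Phi_\rho(\rho^j\eta)+\delta\big)\,k(\rho^j\eta)\frac{d\eta}\eta .
\]
For $\eta\in(y,\rho y)$, the first term of the sequence $\Phi_\rho(\rho^j\eta)+\delta$ is positive by \eqref{shape}. The sum of any two consecutive terms is positive by \eqref{fe}. So all partial sums are positive, and summation by parts shows that the integrand is positive.

\emph{Step 2.} Let $\delta'\downarrow\delta$ and $n\to\infty$ jointly. By monotonicity and right-continuity, $\ell_{n-j}(\delta')\to\ell$ for each $j$, so Lemma~\ref{lLimit} applies. In particular, $y(\rho')\to y$ for $\rho'=e^{\ell(\delta')}$. Then \eqref{shape} for $\delta'$ gives
\[
\delta'\ge-\Phi_{\rho'}(y)=\delta+(B(1)+o(1))(\ell(\delta')-\ell).
\]
Thus $\ell(\delta')-\ell\le2(\delta'-\delta)/B(1)$ for $\delta'$ close to $\delta$.

Now fix $J$. By Lemmas~\ref{lMono} and~\ref{lLimit}, the derivative of $\ell_n(\cdot)$ is at least $\sum_{j\le J}\beta_j-1$ in a right neighborhood of $\delta$, for all large $n$. Integrating and letting $n\to\infty$, we find $\sum_{j\le J}\beta_j\le1+2/B(1)$. Since $\beta_j\ge0$, the series $\sum\beta_jz^j$ converges for $|z|\le1$. Its product with $B$ equals $1$ there.
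\end{proof}

\begin{lemma}\label{lStab}
There are $\ep_0\in(0,\ell/4]$, $C>0$, and $\theta\in(0,1)$ with the following property. Let $0<q_1<\dots<q_N$ be any sequence, not necessarily a chain, and let $m\ge1$. Suppose that, for $m<n\le N$ and some $\Delta_n\ge0$,
\[
|\ell_n-\ell|\le\ep_0,\qquad h_n(y)\ge-\delta-\Delta_n,\qquad \min_{[0,\rho y]}h_n\le-\delta+\Delta_n .
\]
Then, for these $n$,
\[
|\ell_n-\ell|+\max_{[0,\rho y]}|h_n-\Phi_\rho|\le C\theta^{n-m}+C\sum_{k=m+1}^n\theta^{n-k}\Delta_k .
\]
\end{lemma}
\begin{proof}
Put $\alpha=\rho^{-1/2}$, $e_k=\ell_k-\ell$ for $k>m$, and $e_k=0$ for $k\le m$. Define
\[
\tilde h_n(\eta)=\frac12-\sum_{j\ge0}(-1)^j\erf(c_j\eta),\qquad c_j=\rho^{-j}\exp(-e_n-\dots-e_{n-j+1}).
\]
The terms with $j\le n-m$ agree with those of $h_n$, so $|h_n-\tilde h_n|\le C\alpha^{n-m}$ on $[0,\rho y]$. The derivative
\[
\frac{\partial\tilde h_n(\eta)}{\partial e_{n-j}}=\sum_{i>j}(-1)^i\kappa(c_i\eta)
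\]
is $O(\rho^{-3j/4})$ uniformly. For each $j$, it tends to $-b_j$ as $\ep_0\to0$ and $\eta\to y$. So it equals $-b_j+o(1)\alpha^j$, uniformly in $j$. It follows that $|\tilde h_n-\Phi_\rho|\le C\sum_j\alpha^j|e_{n-j}|$. By \eqref{shape}, the points of minimum of $\tilde h_n$ on $[0,\rho y]$ tend to $y$ as $\ep_0\to0$. Expanding $\tilde h_n$ at $y$ and at such a point, we obtain
\[
R_n:=\sum_jb_je_{n-j},\qquad |R_n|\le\Delta_n+C\alpha^{n-m}+o(1)\sum_j\alpha^j|e_{n-j}|.
\]
Now $e_n=\sum_j\beta_jR_{n-j}$. By Lemma~\ref{lB}, $|\beta_j|\le C\theta_1^j$ for some $\theta_1\in(\alpha,1)$. Fix $\theta\in(\theta_1,1)$ and let $\Sigma_n=\sum_{k\le n}\theta^{n-k}|e_k|$. Then
\[
\Sigma_n\le C\sum_{k=m+1}^n\theta^{n-k}|R_k|\le C\sum_{k=m+1}^n\theta^{n-k}\Delta_k+C\theta^{n-m}+o(1)\Sigma_n .
\]
For small $\ep_0$, the last term is absorbed, and both estimates follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lConst}]
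We first show that $\ell(\cdot)$ is left-continuous at $\delta>0$. By Lemma~\ref{lLimit}, after decreasing $\ep_0$ we can find $J$ with the following property. If $\delta'$ is close to $\delta$ and $|\ell_k(\delta')-\ell|\le\ep_0$ for $n-J<k\le n$, then the chain of depth $\delta'$ has $y\le e^{\ell_n}y_{n-1}$ and $y_n\le\rho y$. In that case, $\Delta_n=|\delta-\delta'|$ is admissible in Lemma~\ref{lStab}. The value $\Delta_n=1$ is always admissible.

Choose $m$ with $\ell_m(\delta)\le\ell+\ep_0$. Let $\delta'<\delta$, and suppose $\ell_N(\delta')\ge\ell-\ep_0$. By monotonicity, $|\ell_n(\delta')-\ell|\le\ep_0$ for $m<n\le N$. Lemma~\ref{lStab} then gives
\[
|\ell_N(\delta')-\ell|\le C\theta^{N-m}+C(\delta-\delta').
\]
For large $N$ and small $\delta-\delta'$, this is less than $\ep_0$. As $\ell_N(\cdot)$ is continuous, the supposition holds in a left neighborhood of $\delta$ independent of $N$. Letting $N\to\infty$ proves left-continuity.

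Set $\lambda=e^{\ell(0)}$. Then $\lambda>1$ by Lemma~\ref{lPos}, and $\Phi_\lambda(y(\lambda))=0$ by \eqref{shape}. Every $\rho>\lambda$ equals $e^{\ell(\delta)}$ for some $\delta>0$, and then $\Phi_\rho(y(\rho))=-\delta<0$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sProof1}

From now on, $\nu\le1$, and positive constants $c,C$ depend only on $\ux$ and $\ox$.

\subsection{Formation moments}
Put $x_0=\ox$ and $t_0=0$. Let $\sigma_n$ be the configuration equal to $r_*$ on $(x_n,\ox]$ and to $(-1)^n$ on $[\ux,x_n]$. Set
\[
\cH_n(t)=\frac{(-1)^n}{2\uU(t)}\int_\ux^\ox u(x,t)\sigma_n(x)\,dx .
\]

\begin{lemma}\label{lPattern}
The limit $r_*(x)$ exists for $x>\ux$, equals $1$ near $\ox$, and has zero mean. Its fronts form a finite or infinite decreasing sequence, and $x_{n+1}$ exists whenever $x_n>(\ux+\ox)/2$. If $n\ge1$ and $x_{n+1}$ exists, then $t_n$ is defined and
\begin{equation}\label{F1}
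\cH_n(t_n)=0,\qquad t_n-t_{n-1}\ge2\ux .
\end{equation}
\end{lemma}
\begin{proof}
Let $R(t)=\int r\,dx$. Then $P=\bar uR+o(1)$ as $t\to\infty$. Fix $\ep>0$ and consider large $t$. While $R<-\ep$, the input $w$ increases, so $R$ does not decrease. Hence the inequality $R\ge-\ep$ persists once it holds. It does hold whenever a relay switches to $-1$, since then $\dot w\le0$. The same reasoning applies to $R\le\ep$. So if a relay $x>\ux$ switches infinitely often, then $R\to0$. But each passage of $w$ from $-x$ to $x$ within $[-x,x]$ raises $R$ by $2(x-\ux)$. This contradiction shows that $r_*$ exists. Since $W$ is bounded, $\int r_*\,dx=0$, which also gives the criterion for the existence of $x_{n+1}$.

Let $M=\limsup_{t\to\infty}|w|$. The function $r_*$ is constant on $(\ux,M)$, so $M<\ox$. For $x>M$, it agrees on $[x,\ox]$ with the simple configuration $r(\cdot,t)$ for large $t$. Thus all fronts lie in $[M,\ox)$ and can accumulate only at $M$. If $w(t)=-\ox$ at some moment, then $r\equiv-1$ and $\dot w(t)>0$, which contradicts $|w|\le\ox$. Hence $\inf w>-\ox$, and $r_*=1$ near $\ox$.

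If $x_{n+1}$ exists, then $x_n>M$. The value $x_n$ is reached by $|w|$, since otherwise $r_*=r_0$ near $x_n$. So $t_n$ is defined. The relays just below $x_n$ end in the state $\operatorname{sign}w(t_n)$. Therefore $w(t_n)=(-1)^nx_n$ and $r(\cdot,t_n)=\sigma_n$. If $(-1)^nw>x_n$ at moments arbitrarily close to $t_n$, then relays just above $x_n$ would also end in the state $(-1)^n$, which is false. Hence $t_n$ is a local extremum of $w$, and $P(t_n)=0$. Finally, $|\dot w|\le1/2$ and $|w(t_n)-w(t_{n-1})|\ge\ux$.
\end{proof}

\subsection{Comparison with the fundamental solution}
Let $q_n=(\ox-x_n)/\sqrt D$, and define $\ell_n$, $H_n$, $h_n$ for this sequence as in Section~\ref{sChains}. Put $\eta_n=q_n/2\sqrt{t_n}$.

\begin{lemma}\label{lHeat}
For all fronts and all $t>0$,
\begin{gather}
|\cH_n(t)-H_n(t)|\le\omega(t):=C\min\{\nu(1+t^{-1/2}),\,t^{-1/4}\}+C\sqrt{Dt},\label{omega}\\
\cH_n(t)\ge\tfrac12-Cq_n\big(t^{-1/2}+\sqrt D\big).\label{late}
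\end{gather}
\end{lemma}
\begin{proof}
In the variable $\xi=(\ox-x)/\sqrt D$, let $p(t)=\sqrt D\,u(\cdot,t)/\uU(t)$. This is a probability density on an interval of length $(\ox-\ux)/\sqrt D$. Let $T_t$ be the Neumann heat semigroup on this interval. The growth rate in \eqref{sys} lies in $[0,v_0e^{-\mu t}]$, so the comparison principle gives
\[
e^{-\gamma(s)}T_{t-s}p(s)\le p(t)\le e^{\gamma(s)}T_{t-s}p(s),\qquad\gamma(s)=v_0e^{-\mu s}/\mu .
\]
In particular, $\|p(t)-T_{t-s}p(s)\|_{L_1}\le2\gamma(s)$. The kernel of $T_t$ is a Gaussian folded onto the interval. Hence, for any probability density $g$ with first moment $m_1$,
\[
\|T_tg-\psi(\cdot,t)\|_{L_1(0,\infty)}\le C\big(m_1t^{-1/2}+\sqrt{Dt}\big),\qquad T_tg\le C\big(t^{-1/2}+\sqrt D\big),
\]
and the first moment of $T_tg$ is at most $m_1+2\sqrt t$. Thus $p(s)$ has first moment at most $C(\nu+\sqrt s)$. Taking $s=0$, and also $s=\sqrt t$ for $t\ge4$, we get $\|p(t)-\psi(\cdot,t)\|_{L_1}\le\omega(t)$. This gives \eqref{omega}, because $H_n$ is obtained from $\cH_n$ by replacing $p$ with $\psi$. Estimate \eqref{late} follows from $\cH_n\ge1/2-\int_0^{q_n}p\,d\xi$.
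\end{proof}

The first part of the next proof is a variant of the collision argument in \cite[Lemma 5.5]{GR2}.

\begin{lemma}\label{lLower}
Let $n\ge0$, let $x_{n+1}$ exist, and let $\cH_n>0$ on $[T,\infty)$ for some $T\ge t_n$. Then
\begin{equation}\label{F2}
H_{n+1}(t)\ge-(L+1)t^{-1/2}-2\omega(t),\qquad t\ge\max\{T,1\}.
\end{equation}
\end{lemma}
\begin{proof}
We claim that $r(\cdot,t)=r_*$ on $(x_{n+1},\ox]$ for $t\ge T$. On $(x_n,\ox]$, this holds because $T\ge t_n$. Suppose some relay in $(x_{n+1},x_n]$ is in the state $(-1)^{n+1}$ at a moment $t\ge T$. There is a largest such relay $X$, since $r(\cdot,T)$ is simple and $M\le x_{n+1}$. It later switches back to $(-1)^n$. At that moment, $(-1)^n\dot w\ge0$, and the configuration is $\sigma_n$ by the maximality of $X$. Hence $\cH_n\le0$ at that moment, a contradiction.

It follows that $(-1)^{n+1}P\le2\uU\cH_{n+1}$ for $t\ge T$. By \eqref{W}, the integral of $\uU\cH_{n+1}$ over $[t,t+\sqrt t]$ is at least $-L$. On this interval, \eqref{omega} and $|f_{n+1}|\le1$ give $\cH_{n+1}\le H_{n+1}(t)+t^{-1/2}+2\omega(t)$. Since $\uU\ge1$, we obtain \eqref{F2}.
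\end{proof}

\subsection{Formation of the next front}

\begin{lemma}\label{lStep}
Consider a sequence of solutions with $\nu\to0$, together with indices $n\ge1$ and numbers $S\ge1$ such that $S\sqrt D\to0$. Suppose that
\[
q_n/S\to\hat q,\qquad t_n/S^2\to\hat t>0,\qquad H_n(S^2t)\to\hat H(t)\ \text{ locally uniformly on }(0,\infty).
\]
Suppose that $\hat H\le0$ on $[\hat t,z]$ and $\hat H>0$ on $(z,\infty)$ for some $z\ge\hat t$. Then, along a subsequence, $x_{n+1}$ and $t_{n+1}$ are defined,
\[
q_{n+1}/S\to\hat q_+\in[\hat q,\infty),\qquad t_{n+1}/S^2\to\hat t_+\in(z,\infty),
\]
and $\hat H_+=E(\hat q_+,\cdot)-\hat H$ vanishes at $\hat t_+$. For each $z'>z$, estimate \eqref{F2} eventually holds with $T=z'S^2$. The same conclusions hold for $n=0$ with $S=1$, $\hat H=1/2$, and $\hat q=z=0$.
\end{lemma}
\begin{proof}
We have $\omega(S^2t)\to0$ locally uniformly. Together with \eqref{late}, this shows that eventually $\cH_n>0$ on $[z'S^2,\infty)$, and also that $\hat H(\infty)=1/2$. Since $x_n\to\ox$, the front $x_{n+1}$ exists, and Lemma~\ref{lLower} applies.

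If $q_{n+1}/S\to\infty$ along a subsequence, then $H_{n+1}(S^2t)\to-\hat H(t)$, which contradicts \eqref{F2} for large $t$. So $q_{n+1}/S$ is bounded. Hence $x_{n+1}\to\ox$, and $t_{n+1}$ is defined. By \eqref{F1} and \eqref{late}, $t_{n+1}/S^2$ is bounded. Passing to a subsequence in \eqref{F1}, we obtain $\hat H_+(\hat t_+)=0$ with $\hat t_+\ge\hat t$. As $\hat H_+>0$ on $[\hat t,z]$, we conclude that $\hat t_+>z$. For $n=0$, this last inequality follows from $t_1\ge2\ux$.
\end{proof}

We call the $n$th front \emph{$\ep$-regular} if $n\ge2+1/\ep$, the moment $t_n$ is defined, and
\[
|\eta_n-y_*|\le\ep,\qquad |\ell_k-\ln\lambda|\le\ep\ \text{ for } n-1/\ep\le k\le n .
\]

\begin{lemma}\label{lEntry}
For each $\ep>0$, there is $m_0$ such that, for each $n\ge m_0$, the $n$th front is $\ep$-regular when $\nu$ is small enough (depending on $n$ and $\ep$). For each fixed $n\ge1$, $q_n$ stays between two positive constants as $\nu\to0$.
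\end{lemma}
\begin{proof}
Take any sequence of solutions with $\nu\to0$. We show by induction that, along a subsequence, $q_n\to\hat q_n$ and $t_n\to\hat t_n$, where $\hat q_1,\dots,\hat q_n$ is a chain and $\hat t_n$ is a zero of its function $\hat H_n$, with $\hat t_n>\tau_{n-1}$ for $n\ge2$. For $n=1$, this follows from Lemma~\ref{lStep}; here $\hat q_1>0$ because $\hat H_1$ has a zero.

Assume the claim for $n$, and let $z_n\ge\tau_n$ be the last zero of $\hat H_n$. By Lemma~\ref{lChain}(1), $\hat H_n\le0$ on both $[\hat t_n,z_n]$ and $[\tau_n,z_n]$. Lemma~\ref{lStep} with $S=1$ gives $\hat q_{n+1}\ge\hat q_n$ and a zero $\hat t_{n+1}>z_n$ of $\hat H_{n+1}$. If $\hat q_{n+1}=\hat q_n$, then $\hat H_{n+1}=\hat H_{n-1}$, which contradicts Lemma~\ref{lChain}(2). Thus $\hat q_{n+1}$ continues the chain, and the induction is complete.

Since $\hat H_{n+1}>0$ on $[\tau_n,z_n]$, we have $\tau_{n+1}>z_n\ge\hat t_n\ge2\ux n$. Passing to the limit in \eqref{F2} at $\tau_{n+1}$, we obtain $d_{n+1}\le Cn^{-1/2}$. By Lemma~\ref{lSand} and the right-continuity of $\ell(\cdot)$, it follows that $\ln(\hat q_n/\hat q_{n-1})\to\ln\lambda$, uniformly over all limit chains. The number $\hat q_n/2\sqrt{\hat t_n}$ is a zero of the corresponding function $h_n$ in $[0,e^{\ell_n}y_{n-1}]$. By Lemma~\ref{lLimit}, it tends to $y_*$, again uniformly. Both assertions now follow by contradiction.
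\end{proof}

Let $\ep_0$ be the constant from Lemma~\ref{lStab} for $\delta=0$. Put
\[
\Delta_n=C_1\big(q_n^{-1/2}+\sqrt D\,q_n\big),
\]
where $C_1$ is so large that $(L+1)t^{-1/2}+2\omega(t)\le\Delta_n$ whenever $q_n\ge1$ and $y_*/2\le q_n/2\sqrt t\le\lambda y_*$.

\begin{lemma}\label{lNext}
There is $\ep_1\in(0,\ep_0]$ with the following property. If $\nu\le\ep_1$, $\sqrt D\,q_n\le\ep_1$, and the $n$th front is $\ep_1$-regular, then $t_{n+1}$ is defined and
\[
|\ell_{n+1}-\ln\lambda|\le\ep_0,\quad \eta_{n+1}\le\lambda y_*,\quad h_{n+1}(y_*)\ge-\Delta_{n+1},\quad |h_{n+1}(\eta_{n+1})|\le\Delta_{n+1}.
\]
\end{lemma}
\begin{proof}
Otherwise, take counterexamples with $\ep_1\to0$. Then $n\to\infty$, and $S:=q_n\to\infty$ by \eqref{F1}. By \eqref{conv} and \eqref{shape}, Lemma~\ref{lStep} applies with $\hat H(t)=\Phi_\lambda(1/2\sqrt t)$ and $\hat t=z=1/4y_*^2$. Since $S\to\infty$, estimate \eqref{F2} gives $\hat H_+\ge0$ on $(z,\infty)$. Moreover, $\hat H_+$ has a zero there.

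By \eqref{fe}, we have $E(\lambda,t)-\hat H(t)=\Phi_\lambda(\lambda/2\sqrt t)$. By \eqref{shape}, this function is nonnegative on $(z,\infty)$ and vanishes only at $\lambda^2z$. As $E$ strictly decreases in $q$, we must have $\hat q_+=\lambda$ and $\hat t_+=\lambda^2z$. Thus $\ell_{n+1}\to\ln\lambda$ and $\eta_{n+1}\to y_*$. The third inequality is now \eqref{F2} at $t=q_{n+1}^2/4y_*^2$. The fourth follows from \eqref{F1} and \eqref{omega}. So all the conclusions eventually hold, a contradiction.
\end{proof}

\subsection{Completion of the proof}
By \eqref{shape} and analyticity, there is $K_0$ such that
\begin{equation}\label{loj}
\Phi_\lambda(\eta)\ge c|\eta-y_*|^{K_0},\qquad 0\le\eta\le\lambda y_* .
\end{equation}
Take $n_0>m\ge m_0(\ep_1)$ and $c_1\le\ep_1$, to be fixed below. By Lemma~\ref{lEntry}, if $\nu$ is small, then the fronts $m,\dots,n_0$ are $\ep_1$-regular and $\sqrt D\,q_{n_0}\le c_1$.

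Suppose that the fronts $m,\dots,n$ are $\ep_1$-regular, where $n\ge n_0$ and $\sqrt D\,q_n\le c_1$. Lemmas~\ref{lNext} and~\ref{lStab} give, for $m<k\le n+1$,
\begin{equation}\label{main}
|\ell_k-\ln\lambda|+\Phi_\lambda(\eta_k)\le C\theta^{k-m}+C\sum_{i=m+1}^k\theta^{k-i}\Delta_i .
\end{equation}
Since $q_m\ge c\sqrt{t_m}\ge c\sqrt m$, the right-hand side for $k=n+1$ is at most
\[
C\big(\theta^{n_0-m}+m^{-1/4}+c_1\big),
\]
with $C$ independent of $m$, $n_0$, and $c_1$. We fix $m$ and $n_0-m$ so large, and $c_1$ so small, that this bound and \eqref{loj} make the front $n+1$ also $\ep_1$-regular. Then we fix $\nu_*$.

The induction continues up to the first index $n_1$ with $\sqrt D\,q_{n_1}>c_1$. For $m<k\le n_1$, we have $\ell_k\ge\frac34\ln\lambda$. After increasing $\theta<1$, we thus get $\Delta_k\le C(\theta^k+\theta^{n_1-k})$. Increasing $\theta$ once more, we deduce from \eqref{main} and \eqref{loj} that
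\[
|\ell_k-\ln\lambda|+|\eta_k-y_*|\le C\big(\theta^k+\theta^{n_1-k}\big),\qquad m<k\le n_1.
\]
Let $\Lambda=q_j\lambda^{-j}$ with $j=\lfloor n_1/2\rfloor$. Summing over $k$, we obtain
\[
\big|\ln\big(q_n/\Lambda\lambda^n\big)\big|\le C\big(\theta^n+\theta^{n_1-n}\big),\qquad m\le n\le n_1.
\]
By Lemma~\ref{lEntry}, $c\le q_1\le q_m\le C$. Hence $c\le\Lambda\le C$, and the estimates for $q_n$ and $\eta_n$ extend to $n\le m$. Finally, $c_1<\sqrt D\,q_{n_1}\le C$ gives $|n_1-N_D|\le C$. \qed

\section{Proof of Theorem \ref{t2}}\label{sProof2}

It suffices to bound the number of fronts with index at least $n_2:=n_1-2$. Consider
\[
G(t)=\int_\ux^\ox u(x,t)r_*(x)\,dx.
\]
If $x_{n+1}$ exists, then \eqref{F1} gives $G(t_n)=\int u(r_*-\sigma_n)\,dx$. The difference $r_*-\sigma_n$ takes only the values $0$ and $2(-1)^{n+1}$, and it is nonzero just below $x_{n+1}$. Hence
\begin{equation}\label{Galt}
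(-1)^{n+1}G(t_n)>0 .
\end{equation}
By Section~\ref{sProof1}, $c\le Dt_{n_2}\le C$ and $x_{n_1-1}-x_{n_1}\ge c$. Also, $u$ dominates the solution of the Neumann heat equation with the same initial data, so $u(\cdot,t_{n_2})\ge c$. Therefore $|G(t_{n_2})|\ge c$.

We next approximate $G$ by a polynomial. Let $D'=\pi^2D/(\ox-\ux)^2$. Let $u_j(t)$ and $r_j$ be the coefficients of $u$ and $r_*$ in the orthonormal cosine basis. Then $G=\sum_jr_ju_j$, where, uniformly in $j$,
\[
|r_j|+|u_j(0)|\le C,\qquad \dot u_j=-D'j^2u_j+O(e^{-\mu t}).
\]
If $D'j^2\le\mu/2$, then $u_j=A_je^{-D'j^2t}+O(e^{-\mu t})$ with $|A_j|\le C$. Otherwise, $|u_j|\le Ce^{-\mu t/4}/(D'j^2)$ for $t\ge1$. Set
\[
F(z)=\sum_{D'j^2\le\mu/2}r_jA_jz^{j^2},\qquad z_n=e^{-D't_n}.
\]
For small $D$ and $n\ge n_2$, we have $t_n\ge c/D$, and so
\begin{equation}\label{GF}
|G(t_n)-F(z_n)|\le CD^{-1}e^{-\mu t_n/4}\le e^{-\mu t_n/8}.
\end{equation}

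Now $|F(z)|\le C/(1-|z|)$ in the unit disc, $z_{n_2}\le1-c$, and $|F(z_{n_2})|\ge c$. By Jensen's formula, $F$ has at most $K\le C$ zeros $\zeta_i$ in the disc $|z|\le(1+z_{n_2})/2$. Dividing by the Blaschke factors and applying Harnack's inequality, we get
\[
|F(z)|\ge c\prod_i|z-\zeta_i|,\qquad |z|\le z_{n_2}.
\]

Call $n\ge n_2$ exceptional if $F(z_n)G(t_n)\le0$. By \eqref{GF}, each exceptional $z_n$ lies within $Ce^{-ct_n}$ of some $\zeta_i$. For $n'>n$, however, \eqref{F1} gives $z_n-z_{n'}\ge cDe^{-D't_n}$. For small $D$, this exceeds $2Ce^{-ct_n}$, because $t_n\ge c/D$. So each $\zeta_i$ accounts for at most one exceptional index, and there are at most $K$ such indices.

By \eqref{Galt}, whenever neither $n$ nor $n+1$ is exceptional, $F$ has a zero in $(z_{n+1},z_n)$. Hence there are at most $3K+1$ indices $n\ge n_2$ for which $x_{n+1}$ exists. Thus $n_1\le N\le n_1+C$, and $|N-N_D|\le C$. \qed

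\begin{remark}
For the six fronts computed in \cite{GR2} with $\ox=1/4$, the ratios $q_{n+1}/q_n$ are approximately $3.6$, $2.1$, $1.75$, $1.61$, $1.53$, while $\eta_n$ grows from $0.48$ to $1.57$. These values approach $\lambda$ from above and $y_*$ from below. The smallness of $v_0$ and the concentration of $u_0$ on the scale $\sqrt D$ are used to make the first fronts close to a chain. We do not know whether the same law holds for every large supply of nutrients.
\end{remark}

\end{document}
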